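\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newcommand\R{\mathbb{R}}
\newcommand\les{\lesssim}
\newcommand\la{\langle}
\newcommand\ra{\rangle}
\newcommand{\calE}{\mathcal E}
\newcommand{\calB}{\mathcal B}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\one}{\mathbf{1}}

\newtheorem{theo}{Theorem}
\numberwithin{theo}{section}
\newtheorem{lema}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\numberwithin{equation}{section}

\begin{document}
\title[The trilinear restriction estimate for double-conic hypersurfaces]{The trilinear restriction estimate for double-conic hypersurfaces: a short proof and the endpoint}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bejenaru proved the trilinear $L^2\times L^2\times L^2\to L^p$ restriction estimate for double-conic hypersurfaces in $\R^{n+1}$ when $p>\frac{2(n+4)}{3(n+2)}$. We derive this theorem from stationary phase and two $TT^*$ arguments, without wave packets, induction on scales or any earlier multilinear estimate. A short additional argument gives the endpoint $p=\frac{2(n+4)}{3(n+2)}$.
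\end{abstract}

\maketitle

\section{Introduction}

Let $n\geq2$. Consider smooth hypersurfaces $S_i=\Sigma_i(U_i)\subset\R^{n+1}$, parametrized over bounded open sets $U_i\subset\R^n$, and their extension operators
\[
\calE_if(x)=\int_{U_i}e^{ix\cdot\Sigma_i(\xi)}f(\xi)\,d\xi .
\]
The $k$-linear restriction problem asks for which $p$ one has
\begin{equation}\label{MRE}
\Big\|\prod_{i=1}^k\calE_if_i\Big\|_{L^p(\R^{n+1})}\les\prod_{i=1}^k\|f_i\|_{L^2(U_i)}.
\end{equation}
For transversal hypersurfaces, Bennett, Carbery and Tao \cite{BCT} proved \eqref{MRE} with $p=\frac2{k-1}$ on balls of radius $R$, up to a factor $R^\epsilon$. When $k\leq n$ and the surfaces are suitably curved, the natural threshold is the smaller exponent
\[
p(k)=\frac{2(n+1+k)}{k(n+k-1)},
\]
below which the estimate fails, see \cite[Section 7]{Be-tri}.

The case $k=1$ is the Tomas--Stein theorem \cite{To,St}. For $k=2$, the range $p>p(2)$ is due to Wolff \cite{Wo} for the cone and to Tao \cite{Tao-P} for the paraboloid. The endpoint for the cone is in \cite{Tao-C}.

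For $k=3$, Bejenaru \cite{Be-tri} obtained the range $p>p(3)$ for double-conic surfaces. His proof uses a refined wave packet decomposition, the tables of \cite{Tao-C}, a localized form of the multilinear estimate from \cite{Be-short}, and induction on scales. He extended the result to larger $k$ in \cite{Be-k}, and treated general curved surfaces with $k=n$ in \cite{Be-n}. Tacy \cite{Ta} has proposed a different approach to the local estimates with an $R^\epsilon$ loss. Very recently Temur \cite{Te} obtained \eqref{MRE} at $p=p(k)$, for $2\leq k\leq n$ and general curved surfaces subject to a condition on the signature of the second fundamental forms. That proof combines wave packets, multilinear Kakeya estimates and polynomial partitioning.

The purpose of this paper is to show that the theorem of \cite{Be-tri} needs none of these tools. We recall its hypotheses. Write $N_i(\zeta)$ for a unit normal to $S_i$ at $\zeta$, and $S_{N_i(\zeta)}$ for the corresponding shape operator.

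\smallskip
i) Each of $S_1,S_2,S_3$ is foliated by flat leaves of dimension $2$.

\smallskip
ii) $S_{N_i(\zeta)}v=0$ whenever $v$ is tangent at $\zeta$ to the leaf through $\zeta$.

\smallskip
iii) There is $\nu>0$ with the following property. Let $\zeta_i\in S_i$ for $i=1,2,3$, let $l\in\{1,2,3\}$, and let $v_4,\dots,v_{n+1}$ be an orthonormal basis of the orthogonal complement of the leaf's tangent plane in $T_{\zeta_l}S_l$. Then
\[
\operatorname{vol}\big(N_1(\zeta_1),N_2(\zeta_2),N_3(\zeta_3),S_{N_l(\zeta_l)}v_4,\dots,S_{N_l(\zeta_l)}v_{n+1}\big)\geq\nu .
\]

As in \cite[Section 3.1]{Be-tri}, it is understood that the parametrizations extend to open sets $V_i\supset\overline{U_i}$ and that i)--iii) hold for the surfaces $\Sigma_i(V_i)$.

\begin{theo}[Bejenaru \cite{Be-tri}]\label{mainT}
Let $S_1,S_2,S_3$ obey \textup{i)--iii)} and let $p(3)=\frac{2(n+4)}{3(n+2)}<p\leq\infty$. Then, for all $f_i\in L^2(U_i)$,
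\begin{equation}\label{mainE}
\Big\|\prod_{i=1}^3\calE_if_i\Big\|_{L^p(\R^{n+1})}\leq C(p)\prod_{i=1}^3\|f_i\|_{L^2(U_i)}.
\end{equation}
\end{theo}

The proof is complete at the end of Section \ref{main}. The last section uses the same ingredients to reach the endpoint.

\begin{theo}\label{endT}
Under the same hypotheses, \eqref{mainE} holds for $p=p(3)$.
\end{theo}

When the numbers of positive and negative principal curvatures differ on each $S_i$, Theorem \ref{endT} is also a consequence of \cite[Theorem 1.1]{Te}. No condition on the signature is needed here.

We now describe the argument. Let $\phi_i=\calE_if_i$, and let $K_1$ be the Fourier transform of a smooth measure on $S_1$. Besides decaying like $|x|^{-\frac{n-2}2}$, the kernel $K_1$ is concentrated \emph{within distance $O(1)$} of the cone of normals to $S_1$. This is the effect of the flat leaves. The cone has codimension $2$, and condition iii) makes it transversal to the plane spanned by the normals to $S_2$ and $S_3$. It follows that $\phi_2(x)\phi_3(x')$ is square integrable on the set where $x-x'$ lies near the cone. We then run the Tomas--Stein argument for $\phi_1$ with a test function bounded by $|\phi_2\phi_3|$. The part of $K_1$ near the origin is handled by Plancherel's theorem, and the remaining part by this square integrability. Balancing the two gives the exponent $p(3)$.

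Several of the ideas come from earlier work. The splitting of the kernel is due to Tomas \cite{To}; for its use on level sets see \cite{Tao-S}. Our energy estimate, Lemma \ref{LE}, is a unit-scale counterpart of an estimate that Bejenaru proves at scale $R^{1/2}$ by counting tubes \cite[Section 6]{Be-tri}. It rests on the same transversality as \cite[Lemma 2.1]{Be-tri}, and its bilinear predecessor is the energy estimate on light cones used in \cite{Tao-C}. Applying $TT^*$ on a set of large values, and excluding configurations of points by transversality, is also the theme of \cite{Ta}. The summation in Section \ref{endS} is in the spirit of Keel and Tao \cite{KT}. What we add is the observation that the energy estimate holds at unit scale, where it can be inserted directly into Tomas's argument. Apart from elementary Fourier analysis, the only result we quote is the stationary phase estimate \eqref{SP}.

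\subsection{Notation}
Throughout,
\[
m=n-2,\qquad M=2n+3,\qquad\text{so that}\quad p(3)=\frac{2(m+6)}{3(m+4)}.
\]
When $m=0$, variables in $\R^m$ are simply omitted. We write $\la x\ra=(1+|x|^2)^{1/2}$, $\la f,g\ra=\int f\bar g$ and $\hat g(\zeta)=\int e^{-ix\cdot\zeta}g(x)\,dx$. The distance from $x$ to the line spanned by $N$ is $d(x,\R N)$. Constants implicit in $\les$ may depend on $p$, on the surfaces and on the localization made below. They never depend on the functions being estimated, or on the parameters $\lambda$ and $R$.

\section{Geometry of the surfaces}\label{geo}

Fix points $\zeta_i\in\Sigma_i(V_i)$, $i=1,2,3$, and set $N_i=N_i(\zeta_i)$. Let $P$ be the tangent plane to the leaf through $\zeta_1$, and let $\pi$ be the orthogonal projection of $\R^{n+1}$ onto $P$. The hypotheses i)--iii) enter only through the following lemma.

\begin{lema}\label{LG}
The shape operator $S_{N_1}$ has rank $m$ and kernel $P$. Moreover, there is $c>0$ such that
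\begin{equation}\label{trans}
\max\big(d(a,\R N_2),\,d(b,\R N_3),\,|\pi(a-b)|\big)\geq2c\,(|a|+|b|),\qquad\forall a,b\in\R^{n+1}.
\end{equation}
\end{lema}

\begin{proof}
By ii) the kernel contains $P$, and by iii) the rank is at least $m$. This proves the first claim. Since $S_{N_1}$ is symmetric, its range is the orthogonal complement of $P$ in the tangent space. Hence $N_1,S_{N_1}v_4,\dots,S_{N_1}v_{n+1}$ span $P^\perp\subset\R^{n+1}$, and iii) says that $\pi N_2$ and $\pi N_3$ are linearly independent. The left side of \eqref{trans} is therefore a seminorm in $(a,b)$ that vanishes only at $(0,0)$, and all norms on $\R^{2n+2}$ are equivalent.
\end{proof}

Choose orthonormal coordinates $x=(t,y,z)\in\R\times\R^m\times\R^2$ in which $N_1$ spans the $t$-axis and $P$ is the $z$-plane. Near $\zeta_1$ the first surface is a graph
\[
\{\zeta_1+(\varphi(\eta,s),\eta,s)\},\qquad(\eta,s)\in\R^m\times\R^2,
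\]
with $\varphi(0)=0$ and $\nabla\varphi(0)=0$. The Hessian of $\varphi$ is a nonzero multiple of the second fundamental form. Lemma \ref{LG}, which applies at every point of the surface, thus gives
\begin{equation}\label{hess}
\det\varphi_{\eta\eta}(0)\neq0,\qquad\varphi_{s\eta}(0)=0,\qquad\operatorname{rank}\nabla^2\varphi\equiv m .
\end{equation}
For small $(v,s)\in\R^m\times\R^2$, let $\eta_*(v,s)$ be the solution near $0$ of $\varphi_\eta(\eta,s)+v=0$, given by the implicit function theorem.

\begin{lema}\label{LC}
There are smooth functions $\gamma_0$ and $\gamma$, with values in $\R$ and $\R^2$, such that for small $(v,s)$
\begin{equation}\label{affine}
\varphi(\eta_*(v,s),s)+v\cdot\eta_*(v,s)=\gamma_0(v)+\gamma(v)\cdot s .
\end{equation}
For every sufficiently small $r>0$ there is an odd map $h:\R\times\R^m\to\R^2$, with Lipschitz constant at most $c$, such that $h(t,y)=t\gamma(y/t)$ whenever $|y|<r|t|$.
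\end{lema}

\begin{proof}
The gradient in $s$ of the left side of \eqref{affine} is $\varphi_s(\eta_*,s)$. Its Hessian in $s$ is therefore $\varphi_{ss}-\varphi_{s\eta}\varphi_{\eta\eta}^{-1}\varphi_{\eta s}$. This Schur complement vanishes, because $\nabla^2\varphi$ has the same rank as $\varphi_{\eta\eta}$. So \eqref{affine} holds with $\gamma(v)=\varphi_s(\eta_*(v,0),0)$. We have $\gamma(0)=0$, and $\nabla\gamma(0)=0$ by \eqref{hess}.

Let $\chi$ be smooth, equal to $1$ for $|v|\leq1$ and to $0$ for $|v|\geq2$. Then $\gamma_r(v)=\chi(v/r)\gamma(v)$ satisfies $|\gamma_r|=O(r^2)$ and $|\nabla\gamma_r|=O(r)$. Set $h(t,y)=t\gamma_r(y/t)$ for $t\neq0$, and $h(0,y)=0$. This map is odd and continuous. For $t\neq0$ its partial derivatives are $\gamma_r(v)-\nabla\gamma_r(v)v$ and $\nabla\gamma_r(v)$, where $v=y/t$, and both are $O(r)$. Hence its Lipschitz constant is $O(r)$.
\end{proof}

We define
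\[
\rho(x)=z+h(t,y),\qquad w(x)=\la\rho(x)\ra^{-2M}.
\]
In the region $|y|<r|t|$, the set $\{\rho=0\}$ is the cone of normals to the first surface. The weight $w$ is even, and
\begin{equation}\label{rho}
|\rho(x)|\les|x|,\qquad|\rho(x)-\rho(x')|\geq|\pi(x-x')|-c|x-x'| .
\end{equation}

\section{Reduction to a level set estimate}\label{red}

We keep the points $\zeta_i$ fixed. Near $\zeta_i$, write the $i$-th surface as a graph over its tangent plane, and translate $\zeta_i$ to the origin. The translation does not change the modulus of an extension. Fix a smooth radial function $0\leq\psi\leq1$ on $\R^n$ that equals $1$ near $0$ and is supported in $\{|\xi|\leq\delta\}$. Let $\mu_i$ be the measure on the $i$-th graph obtained by lifting $\psi(\xi)\,d\xi$. From now on $\phi_1,\phi_2,\phi_3$ denote arbitrary normalized free waves,
\[
\phi_i(x)=\int e^{ix\cdot\zeta}f_i(\zeta)\,d\mu_i(\zeta),\qquad\|f_i\|_{L^2(\mu_i)}\leq1 .
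\]
They are continuous, and $|\phi_i|\les1$ by the Cauchy--Schwarz inequality.

\begin{prop}\label{keyP}
If $\delta$ is small enough, then for all $\lambda>0$
\[
\big|\{x\in\R^{n+1}:\ |\phi_1\phi_2\phi_3(x)|>\lambda,\ |\phi_1(x)|^3>\lambda\}\big|\les\lambda^{-p(3)}.
\]
\end{prop}

Let us deduce Theorem \ref{mainT}. The hypotheses are symmetric in the three surfaces, so for small $\delta$ the proposition also holds with $|\phi_2|^3$ or $|\phi_3|^3$ in place of $|\phi_1|^3$. Wherever $|\phi_1\phi_2\phi_3|>\lambda$, one of the $|\phi_i|^3$ exceeds $\lambda$. Thus $|\{|\phi_1\phi_2\phi_3|>\lambda\}|\les\lambda^{-p(3)}$. The product is bounded by a constant $C$, which settles $p=\infty$. For $p(3)<p<\infty$ we get
\[
\int|\phi_1\phi_2\phi_3|^p\,dx\les\int_0^C\lambda^{p-p(3)-1}\,d\lambda\les1 .
\]

Passing from $\Sigma_i$ to the graph parametrization introduces only a smooth nonvanishing Jacobian. Hence every point of the compact set $\overline{U_1}\times\overline{U_2}\times\overline{U_3}$ has a neighborhood $O_1\times O_2\times O_3$ such that \eqref{mainE} holds for $f_i$ supported in $O_i$. Take a finite subcover. By the Lebesgue number lemma, we can partition each $U_i$ into finitely many measurable pieces so that every product of three pieces lies in one member of the subcover. Splitting the $f_i$ accordingly and using the quasi-triangle inequality in $L^p$ gives \eqref{mainE}.

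\section{The kernels}

Let $K_i(x)=\int e^{ix\cdot\zeta}\,d\mu_i(\zeta)$. If $g$ is bounded and compactly supported, then $\la\phi_i,g\ra=\int f_i\,\overline{\hat g}\,d\mu_i$. This gives the $TT^*$ inequality
\begin{equation}\label{TT}
|\la\phi_i,g\ra|^2\leq\int|\hat g|^2\,d\mu_i=\la K_i*g,g\ra .
\end{equation}

We use stationary phase with parameters in the following standard form \cite[Corollary 1.1.8]{So}. Let $\Phi(\eta,\omega)$ be real and smooth near $(0,0)$, with $\eta\in\R^m$, $\Phi_\eta(0,0)=0$ and $\det\Phi_{\eta\eta}(0,0)\neq0$. Let $\eta_*(\omega)$ be the critical point of $\Phi(\cdot,\omega)$ near $0$. Then there is $r_0>0$ such that, for every smooth $A(\eta,\omega)$ supported in $\{|\eta|\leq r_0\}$ and every multi-index $\alpha$,
\begin{equation}\label{SP}
\Big|\partial_\omega^\alpha\Big(e^{-it\Phi(\eta_*(\omega),\omega)}\int e^{it\Phi(\eta,\omega)}A(\eta,\omega)\,d\eta\Big)\Big|\leq C_{\alpha,A}\la t\ra^{-m/2},\qquad|\omega|\leq r_0,\ t\in\R .
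\end{equation}
(By the Morse lemma with parameters, the expression being differentiated is an oscillatory integral whose phase is a fixed nondegenerate quadratic form. The derivatives therefore fall only on the amplitude.)

\begin{lema}\label{LK}
If first $r$ and then $\delta$ are chosen small enough, then
\begin{align}
|K_i(x)|&\les\la x\ra^{-M}&&\text{if }d(x,\R N_i)\geq c|x|,\quad i=2,3,\label{K23}\\
|K_1(x)|&\les\la t\ra^{-m/2}w(x)&&\text{for all }x=(t,y,z).\label{K1}
\end{align}
\end{lema}

\begin{proof}
Let $\theta>0$ and $i\in\{1,2,3\}$. If $\delta$ is small in terms of $\theta$, the graph function of the $i$-th surface has gradient at most $\theta/2$ on the support of $\psi$. When $d(x,\R N_i)\geq\theta|x|$, the phase defining $K_i(x)$ then has gradient at least $\theta|x|/2$, while all its derivatives are $O(|x|)$. Integration by parts gives $|K_i(x)|\les_L\la x\ra^{-L}$ for every $L$.

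With $\theta=c$ this is \eqref{K23}. With $\theta=r/2$ it gives \eqref{K1} in the region $|y|\geq r|t|$, since there $d(x,\R N_1)\geq r|x|/2$, and $|\rho(x)|\les|x|$.

Now let $|y|<r|t|$ and put $v=y/t$. Then
\[
K_1(x)=\int e^{iz\cdot s}\Big(\int e^{it(\varphi(\eta,s)+v\cdot\eta)}\psi(\eta,s)\,d\eta\Big)ds .
\]
Apply \eqref{SP} to the inner integral, with $\omega=(v,s)$. By \eqref{affine}, this integral equals $e^{it(\gamma_0(v)+\gamma(v)\cdot s)}J(t,v,s)$, where $J$ vanishes for $|s|>\delta$ and $|\partial_s^\alpha J|\les_\alpha\la t\ra^{-m/2}$. Since $z+t\gamma(v)=\rho(x)$, we obtain
\[
|K_1(x)|=\Big|\int e^{i\rho(x)\cdot s}J(t,v,s)\,ds\Big|\les\la t\ra^{-m/2}\la\rho(x)\ra^{-2M}
\]
by integrating by parts in $s$.
\end{proof}

For the rest of the paper $r$ and $\delta$ are fixed as in Lemma \ref{LK}.

\section{An energy estimate along the cone of normals}

Define
\[
\calB(g,g')=\iint w(x-x')\,|g(x)|\,|g'(x')|\,dx\,dx' .
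\]

\begin{lema}\label{LE}
We have $\calB(\phi_2\phi_3,\phi_2\phi_3)\les1$.
\end{lema}

\begin{proof}
We start from
\[
2\,|\phi_2\phi_3(x)|\,|\phi_2\phi_3(x')|\leq|\phi_2(x)\phi_3(x')|^2+|\phi_2(x')\phi_3(x)|^2 .
\]
As $w$ is even, it suffices to prove $\|W\Psi\|_{L^2(\R^{2n+2})}\les1$, where for $\bx=(x,x')$ we set
\[
W(\bx)=\la\rho(x-x')\ra^{-M},\qquad\Psi(\bx)=\phi_2(x)\phi_3(x').
\]
The function $\Psi$ is a normalized free wave for the measure $\mu_2\times\mu_3$, whose kernel is $K_2\otimes K_3$. Let $G$ be bounded and compactly supported in $\R^{2n+2}$. The inequality \eqref{TT} for this measure, applied to $WG$, gives
\begin{equation}\label{schur}
|\la W\Psi,G\ra|^2\leq\iint W(\bx)\,|K_2\otimes K_3(\bx-\by)|\,W(\by)\,|G(\bx)|\,|G(\by)|\,d\bx\,d\by .
\end{equation}
Write $\by=(\tilde x,\tilde x')$, $a=x-\tilde x$, $b=x'-\tilde x'$ and $\ell=|a|+|b|$. We claim that
\begin{equation}\label{four}
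W(\bx)\,|K_2(a)|\,|K_3(b)|\,W(\by)\les\la\ell\ra^{-M}.
\end{equation}
All four factors are bounded, so we need decay in only one of them. By \eqref{trans} there are three cases.

If $d(a,\R N_2)\geq2c\ell$, then \eqref{K23} applies to $a$, and $|a|\geq2c\ell$. Hence $|K_2(a)|\les\la\ell\ra^{-M}$.

If $d(b,\R N_3)\geq2c\ell$, then in the same way $|K_3(b)|\les\la\ell\ra^{-M}$.

If $|\pi(a-b)|\geq2c\ell$, we note that $(x-x')-(\tilde x-\tilde x')=a-b$. By \eqref{rho},
\[
|\rho(x-x')-\rho(\tilde x-\tilde x')|\geq2c\ell-c|a-b|\geq c\ell ,
\]
so one of $W(\bx)$ and $W(\by)$ is $\les\la\ell\ra^{-M}$.

This proves \eqref{four}. Since $\ell\geq|\bx-\by|$ and $M>2n+2$, Young's inequality bounds the right side of \eqref{schur} by a constant times $\|G\|_{L^2}^2$. The lemma follows by duality.
\end{proof}

\section{The Tomas--Stein argument}\label{main}

For $R>0$ let $K^R=K_1\one_{\{|t|\leq R\}}$. With $\xi=(\eta,s)$, its Fourier transform is
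\begin{equation}\label{mult}
\widehat{K^R}(\tau,\xi)=(2\pi)^n\psi(\xi)\,D_R(\tau-\varphi(\xi)),\qquad D_R(\sigma)=\int_{-R}^Re^{-it\sigma}\,dt .
\end{equation}
In particular $|\widehat{K^R}|\les R$. On the other hand, $|K_1-K^R|\les R^{-m/2}w$ by \eqref{K1}. Plancherel's theorem now gives, for bounded compactly supported $g$ and all $R>0$,
\begin{equation}\label{TS}
\int|\hat g|^2\,d\mu_1=\la K_1*g,g\ra\les R\,\|g\|_{L^2}^2+R^{-m/2}\calB(g,g).
\end{equation}

\begin{proof}[Proof of Proposition \ref{keyP}]
Let $E$ be the intersection of the set in the proposition with an arbitrary ball. We may assume $|E|>0$. Take $g=\lambda\one_E/\overline{\phi_1}$. The two inequalities that hold on $E$ give
\[
\la\phi_1,g\ra=\lambda|E|,\qquad|g|\leq\lambda^{2/3}\one_E,\qquad|g|\leq|\phi_2\phi_3| .
\]
By Lemma \ref{LE}, $\calB(g,g)\les1$. Hence \eqref{TT} and \eqref{TS} yield
\[
\lambda^2|E|^2\leq C\big(R\lambda^{4/3}|E|+R^{-m/2}\big),\qquad\forall R>0 .
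\]
Choose $R=\lambda^{2/3}|E|/(2C)$, so that the first term on the right is half of the left side. We are left with $\lambda^2|E|^2\les(\lambda^{2/3}|E|)^{-m/2}$, that is,
\[
|E|^{\frac{m+4}2}\les\lambda^{-\frac{m+6}3}.
\]
Thus $|E|\les\lambda^{-p(3)}$, uniformly in the ball.
\end{proof}

This completes the proof of Theorem \ref{mainT}.

\section{The endpoint $p=p(3)$}\label{endS}

We prove Theorem \ref{endT} by testing $\phi_1$ on all level sets at once. Let $p=p(3)$ and $\kappa=\frac4{3(m+4)}$, and note that
\[
p-\tfrac23=\kappa,\qquad1-p=\tfrac{m\kappa}4 .
\]
By symmetry and the partition argument of Section \ref{red}, it suffices to bound $\int_\Omega|\phi_1\phi_2\phi_3|^p$, where $\Omega$ is the intersection of $\{|\phi_1|\geq\max(|\phi_2|,|\phi_3|)\}$ with an arbitrary ball. For $j$ in an arbitrary finite set of integers, let
\[
\lambda_j=2^{-j},\qquad R_j=2^{\kappa j},\qquad E_j=\{x\in\Omega:\lambda_j<|\phi_1\phi_2\phi_3(x)|\leq2\lambda_j\},\qquad I_j=\lambda_j^p|E_j| .
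\]
We must show that the finite quantity $I=\sum_jI_j$ satisfies $I\les1$.

Put $g_j=\lambda_j^p\one_{E_j}/\overline{\phi_1}$. Since $|\phi_1|>\lambda_j^{1/3}$ on $E_j$, we have
\[
\la\phi_1,g_j\ra=I_j,\qquad\|g_j\|_{L^2}^2\leq I_j/R_j,\qquad|g_j|\leq R_j^{m/4}|\phi_2\phi_3|\one_{E_j}.
\]
Define
\[
\beta_{jk}=(R_jR_k)^{-m/4}\calB(g_j,g_k),\qquad e_j=I_j+\beta_{jj}.
\]
The sets $E_j$ are disjoint, so Lemma \ref{LE} gives $\sum_{j,k}\beta_{jk}\les1$. Consequently $\sum_je_j\les I+1$.

The right side of \eqref{TS} depends only on $|g|$. Applying \eqref{TS} to $e^{-i\sigma t}g_j$, with $R=R_j$, we find
\[
\int|\hat g_j(\varphi(\xi)+\sigma,\xi)|^2\psi(\xi)\,d\xi\les e_j,\qquad\forall\sigma\in\R .
\]
Multiply by $|D_R(\sigma)|^2$ and integrate in $\sigma$. Since $\|D_R\|_{L^2}^2=4\pi R$ and $\psi^2\leq\psi$, formula \eqref{mult} and Plancherel's theorem show that
\[
\|K^R*g_j\|_{L^2}^2\les R\,e_j,\qquad\forall R>0 .
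\]
For $j\leq k$ we split $K_1$ at $R=(R_jR_k)^{1/2}$ and obtain
\[
\begin{split}
|\la K_1*g_j,g_k\ra|&\les\|K^R*g_j\|_{L^2}\|g_k\|_{L^2}+R^{-m/2}\calB(g_j,g_k)\\
&\les(R\,e_j)^{1/2}(e_k/R_k)^{1/2}+\beta_{jk}\\
&=2^{-\kappa|j-k|/4}(e_je_k)^{1/2}+\beta_{jk}.
\end{split}
\]
The final bound also holds for $j>k$, because $\la K_1*g_j,g_k\ra=\int\hat g_j\,\overline{\hat g_k}\,d\mu_1$ is Hermitian in $(j,k)$. We now apply \eqref{TT} to $\sum_jg_j$, use $2(e_je_k)^{1/2}\leq e_j+e_k$, and sum the geometric series:
\[
I^2\leq\sum_{j,k}|\la K_1*g_j,g_k\ra|\les\sum_je_j+\sum_{j,k}\beta_{jk}\les I+1 .
\]
Therefore $I\les1$, and Theorem \ref{endT} is proved. \qed

\end{document}
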